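# Power-law lower bounds for the number of coexisting attractors in weakly damped maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak damping turns the elliptic periodic solutions of an area-preserving map into attractors. Numerical studies indicate that the number $N$ of attractors grows like a power of $\nu^{-1}$ as the damping $\nu$ tends to zero. For the kicked rotor the exponents $1$ and $1.21$ have been proposed. This paper proves that the true growth is faster than both. For all but finitely many kick strengths, and any $\alpha<\frac32$, the kicked rotor has at least $\nu^{-\alpha}$ attracting periodic solutions for every sufficiently small $\nu>0$. For the Hénon map, throughout an interval of values of the nonlinearity, the same holds for any $\alpha<\frac12$.

The proof uses a class of nearly integrable maps that is reproduced when one passes to a return map near a separatrix. If the saddle has multiplier close to $e^h$, one such step multiplies the number of resonances by order $h^{-1}$ and their periods by order $h^{-2}$.

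## 1 Introduction

A forced mechanical system with little friction can settle into any one of a great many steady motions [Fe08]. Without friction the system has many elliptic periodic solutions, and each of these becomes attracting if the friction is small enough. How small depends on the solution. It is therefore natural to ask how quickly attractors accumulate as the conservative limit is approached.

The standard models for this question are the kicked rotor
$$\bar y=(1-\nu)y+k\sin x,\qquad \bar x=x+\bar y \pmod{2\pi},\tag{1.1}$$
and the Hénon map
$$\bar u=a-u^2-(1-\nu)v,\qquad \bar v=u.\tag{1.2}$$
Both have Jacobian $1-\nu$. We write $N(\nu)$ for the number of attracting periodic solutions, with $k$ or $a$ held fixed.

In [FGHY96] the primary fixed points of (1.1) were counted, and their number is proportional to $\nu^{-1}$. Computations in [FGHY96, FG97] suggested that the number of attractors obeys the same law. A more extensive search in [RMG09] produced the fits $N\approx1.26\,\nu^{-1.21}$ for (1.1) with $k=4$, and $N\approx0.025\,\nu^{-1.61}$ for (1.2) with $a=1.075$. It was proposed there that power-law growth is a general feature of weakly damped systems.

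Rigorous results on coexistence are of a different kind. Infinitely many attractors occur for residual sets of parameters near homoclinic tangencies [Ne74, Ro83], on laminations in the Hénon family [BMP18], and for all parameters in certain locally generic families [Be16]. Area-preserving standard and Hénon maps have an abundance of elliptic islands for suitably selected parameters [Du94, Du08, Go12]. These results do not give a rate that holds for all small $\nu$ in a given family. To our knowledge no such bound was known with an exponent above $1$ for (1.1), or with any positive exponent for (1.2).

This paper proves that, for all $k>0$ outside a finite set and all $a$ in an interval $(-1,a_0)$,
$$\liminf_{\nu\to0}\frac{\log N(\nu)}{\log\nu^{-1}}\ \ge\ \begin{cases}\frac32&\text{for (1.1)},\\[2pt] \frac12&\text{for (1.2)}.\end{cases}\tag{1.3}$$

The main tool is the separatrix map [Ch79]. The idea of iterating the passage to a smaller resonance goes back to the approximate renormalization schemes of [ED81, Me86]. To control it rigorously we combine the normal form method of [FS90] with Lazutkin's method of following separatrices to a complex singularity [La84, Ge99]. The asymptotic formulas in [Ge99, GB08, BGM26] concern fixed families of maps. We need a lower bound on the splitting that is uniform over a whole class, and we prove this directly.

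The paper is organized as follows. In §2 we define the classes of maps and state the published results that we use. In §3 we compute the return map near the separatrix. In §4 this calculation is iterated to produce many small copies of one Hénon map. Damping is introduced in §5, where (1.3) is proved as Theorems 5.2 and 5.3. Section 6 is a discussion. Appendices A and B contain the splitting estimate and a rescaling calculation.

## 2 Maps close to a Jordan block

A holomorphic map $(x,y)\mapsto(\bar x,\bar y)$ is *real* if it sends real points to real points. It is *exact* if $\bar y\,d\bar x-y\,dx$ is the differential of a single-valued function. Exact maps preserve area, and on a simply connected domain the converse holds. We consider real, exact maps $f$ of the form
$$\bar y=y+F(x)+r_1(x,y),\qquad \bar x=x+\bar y+r_2(x,y),\tag{2.1}$$
with a small *parameter* $h>0$. There are two types.

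**Type P (pendulum).** Here $x\in\mathbb C/2\pi\mathbb Z$, the domain is $\{h^2e^{|\operatorname{Im}x|}<1,\ |y|<1\}$, and
$$F=h^2\sin x,\qquad |r_1|\le h^4,\qquad |r_2|\le h|\bar y|^2+h^4.$$

**Type L($\kappa$) (loop).** Here the domain is $\{|x|,|y|<1\}$, and
$$F=h^2x+F_\kappa(x),\qquad |r_1|\le h|x|^3+h^6,\qquad |r_2|\le h^6,$$
where $F_\kappa(x)=2\kappa^{-1}\big(\cos(\kappa^{1/2}x)-1\big)=-x^2+O(x^4)$ and $F_0(x)=-x^2$.

Constants in $O(\cdot)$ depend only on the type. The symbol $O^*(\cdot)$ allows an additional fixed power of $h^{-1}$.

The *scaled coordinates* are $(x,h^{-1}y)$ for type P and $(h^{-2}x,h^{-3}y)$ for type L. In these coordinates
$$f=\mathrm{id}+hX+O(h^2)\tag{2.2}$$
on each compact complex set, where $X=(y,\sin x)$ or $X=(y,x-x^2)$. The vector field $X$ has a saddle at the origin with a homoclinic solution $\gamma(s)$. The first component of $\gamma$ is $4\arctan e^s$ or $\frac32\operatorname{sech}^2(s/2)$. It is holomorphic for $|\operatorname{Im}s|<\sigma$, where $\sigma=\frac\pi2$ for type P and $\sigma=\pi$ for type L.

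Near the singularity $s=i\sigma$ the dynamics is governed by the equation
$$\xi(\tau+1)-2\xi(\tau)+\xi(\tau-1)=F_\infty(\xi(\tau)),\tag{2.3}$$
where
$$\begin{aligned}&\text{type P:}&&F_\infty=ie^{-i\xi},&&\xi_0=i\log(2\tau^{-2}),&&m=1,\\ &\text{type L}(\kappa)\text{:}&&F_\infty=F_\kappa,&&\xi_0=-6\tau^{-2},&&m=3.\end{aligned}$$
Equation (2.3) has unique solutions $\xi^u$ and $\xi^s$ that equal $\xi_0+O(\tau^{-m-1})$ in a left and a right half-plane, respectively. (The branches of the logarithm agree in the lower half-plane.) Put $\psi^{u,s}(\tau)=\big(\xi^{u,s}(\tau),\,\xi^{u,s}(\tau)-\xi^{u,s}(\tau-1)\big)$. The *Stokes constant* is
$$\Theta=\lim_{\operatorname{Im}\tau\to-\infty}\int_{\tau-1}^{\tau}\det\big(\dot\psi^u,\psi^s-\psi^u\big)(z)\,e^{2\pi iz}\,dz,\tag{2.4}$$
with $\operatorname{Re}\tau$ bounded. The existence of these objects is known, and is also shown in Appendix A. We call a type *nondegenerate* if $\Theta\ne0$.

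After a linear change of variables, (2.3) is the semistandard map for type P and the parabolic Hénon map for type L(0). Up to a nonzero factor, $\Theta$ is then the usual splitting constant of these maps. The following result is proved in [Su94] for the first map (see also [Ge99, GL01]) and in [GS01] for the second.

**Theorem 2.1.** *Types* P *and* L(0) *are nondegenerate.*

**Lemma 2.2.** *The Stokes constant of type* L($\kappa$) *is an entire function of $\kappa$.*

Analytic dependence of this kind appears in [GN08]. A proof of Lemma 2.2 is included in Appendix A.

We also use Moser's theorem [Mo56]. Near a fixed point with multipliers $\lambda_0^{\pm1}$, $|\lambda_0|>1$, a holomorphic area-preserving map is conjugate to
$$(p,q)\mapsto\big(\lambda(I)p,\ \lambda(I)^{-1}q\big),\qquad I=pq.\tag{2.5}$$
The conjugacy has constant Jacobian, and is real if the map is real. It is constructed by majorants, so its domain and bounds are uniform over all nearby maps.

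## 3 The return map near the separatrix

Here we introduce time and energy coordinates along the two separatrices of a map (2.1), compare them, and deduce the form of the return map. We work in scaled coordinates.

### 3.1 Time and energy coordinates

By (2.2), $f$ has a fixed point within $O(h)$ of the origin, with multipliers $e^{\pm\ell}$, where $\ell=h+O(h^2)$. We choose eigenvectors within $O(h)$ of $\lim_{s\to\mp\infty}e^{|s|}\gamma(s)$, reducing $x$ modulo $2\pi$ for type P.

Near the origin, $\hat f=f^{\lfloor1/h\rfloor}$ is within $O(h)$ of the time-one map of $X$. Hence $\hat f$ takes the form (2.5) in a chart $C(p,q)$, defined on a small bidisc independent of $h$, whose linear part is given by the eigenvectors.

This chart also normalizes $f$. Since $f$ commutes with $\hat f$ it preserves the axes, so $f(p,q)=(pe^A,qe^B)$, and
$$A\circ\hat f-A=B-B\circ\hat f=\log\lambda(Ie^{A+B})-\log\lambda(I).$$
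If $u\circ\hat f-u$ is a function of $I$, then so is $u$, as one sees by writing $u=\sum_{j\ge0}u_j(I)p^j+\sum_{j>0}u_{-j}(I)q^j$. We apply this first to $A+B$ and then to $A$. Preservation of area then gives $(Ie^{A+B})'=1$, so $B=-A$. Therefore
$$f(p,q)=(e^{\Lambda}p,\,e^{-\Lambda}q),\qquad \Lambda=\lfloor1/h\rfloor^{-1}\log\lambda(I)=\ell\,(1+O(I)).$$

Let $E=\ell^{-1}\int_0^I\Lambda=I+O(I^2)$, and define
$$\Phi^u(t,E)=C\big(e^{\Lambda t},Ie^{-\Lambda t}\big),\qquad \Phi^s(t,E)=C\big(Ie^{\Lambda t},e^{-\Lambda t}\big).$$
These charts have the same constant Jacobian. They satisfy $f\circ\Phi(t,E)=\Phi(t+1,E)$, and we extend them by this relation. Within the bidisc,
$$\Phi^s(t,E)=\Phi^u\big(t+\Lambda^{-1}\log I,\,E\big).\tag{3.1}$$

The separatrices are $\Gamma^{u,s}(t)=\Phi^{u,s}(t,0)$. They satisfy
$$\Gamma^{u,s}(t)=\gamma(ht)+O(h)\tag{3.2}$$
for $ht$ in any compact subset of $\{|\operatorname{Im}s|<\sigma\}\cup\{\mp\operatorname{Re}s>0\}$, with the upper sign for $\Gamma^u$. Indeed, $C(p,0)$ and $C(0,q)$ are the Poincaré parametrizations of the invariant manifolds of $\hat f$, which depend holomorphically on the map. This gives (3.2) near the saddle, and Gronwall's inequality extends it over $O(h^{-1})$ iterations.

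### 3.2 The splitting of the separatrices

Put $\sigma_1=0.95\,\sigma$ and $\rho=e^{-2\pi\sigma_1/h}$. For $|\operatorname{Re}ht|\le1$, $|\operatorname{Im}ht|\le0.99\,\sigma$ and small $E$, both charts are within $O(h+|E|)$ of $\gamma(ht)$. Their Jacobian with respect to $(ht,E)$ is bounded away from zero. By the inverse function theorem,
$$\Phi^u=\Phi^s\circ G,\qquad G(t,E)=\big(t+\chi(t,E),\ E+\theta(t,E)\big),$$
where $h\chi$ and $\theta$ are $O(h+|E|)$. Since $\chi$ and $\theta$ have period $1$ in $t$, they are defined for all $|\operatorname{Im}ht|\le\sigma_1$ and $|E|\le\delta$, with $\delta$ independent of $h$.

The map $G$ is exact on the cylinder. To see this, write
$$f^*(y\,dx)-y\,dx=dS,\qquad (\Phi^{u,s})^*(y\,dx)=cE\,dt+dU^{u,s},$$
with $S=0$ at the saddle. Then $U^{u,s}(t+1,E)-U^{u,s}(t,E)-S\circ\Phi^{u,s}$ is constant. Letting $t\to\mp\infty$ along $E=0$ shows that the constant is zero. Hence $U^u-U^s\circ G$ is periodic, and its differential is $c\,(G^*(E\,dt)-E\,dt)$. In particular,
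$$\int_0^1\theta\,dt=-\int_0^1\theta\,\partial_t\chi\,dt.$$

For $j\ne0$, the $j$th Fourier coefficients of $h\chi$ and $\theta$ are $O(\rho^{|j|})$. The last identity therefore shows that the mean of $\theta$ is $O^*(\rho^2)$. Using Cauchy's estimate in $E$, we obtain, for $|\operatorname{Im}t|\le\log h^{-1}$ and $|E|\le\delta/2$,
$$\chi=\chi_0+O^*(|E|+\rho),\qquad \theta=\mu\sin2\pi(t-t_0)+O^*(\rho|E|+\rho^2).\tag{3.3}$$
Here $\chi_0=O(1)$ is real, $t_0\in[0,1)$, and $0\le\mu=O(\rho)$.

**Lemma 3.1.** *For each nondegenerate type there is a constant $C_1$ such that $\mu\ge h^{C_1}e^{-2\pi\sigma/h}$ for every map of that type with sufficiently small parameter $h$.*

The remainders $r_1$ and $r_2$ may be far larger than $\mu$. The lemma says that they nevertheless cannot cancel the first harmonic. It is proved in Appendix A.

### 3.3 The form of the return map

For $n\in\mathbb Z$ let
$$E_n=e^{-\ell(n+\chi_0)},\qquad K_n=\frac{2\pi\mu}{\ell E_n},\qquad \Phi_n(x,y)=\Phi^u\Big(t_0+\frac x{2\pi},\ E_n\Big(1+\frac{\ell y}{2\pi}\Big)\Big).$$
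The numbers $K_n$ form a geometric progression with ratio $e^\ell$. We consider only those $n$ for which $h^3\le K_n\le h^{-1/8}$. Put
$$V_n=\{K_ne^{|\operatorname{Im}x|}<h^{-1/4},\ |y|<h^{-1/4}\},\qquad \Sigma=\{|x|,|y|\le h^{-1/2}\}.$$
In the next statement, and in §4, the values of $\Phi_n$ are expressed in the unscaled coordinates of (2.1).

**Proposition 3.2.** *For each nondegenerate type there exists $h_0>0$ such that the following hold for every map $f$ of that type with parameter $h\le h_0$.*

i) *We have $h^{-2}\le n\le20h^{-2}$. There is a real, exact map $R_n$ on $V_n$, with $x$ taken modulo $2\pi$, whose lift satisfies $f^n\circ\Phi_n=\Phi_n\circ R_n$ for $|\operatorname{Re}x|\le4\pi$. It has the form*
$$\bar y=y+K_n\sin x+O(e^{-1/h}),\qquad \bar x=x+\frac{2\pi}\ell\log\Big(1+\frac{\ell\bar y}{2\pi}\Big)+O(e^{-1/h}).\tag{3.4}$$

ii) *If $\frac h4\le K_n^{1/2}\le4h$, then $R_n$ is of type* P *with parameter $K_n^{1/2}$.*

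iii) *On $\Sigma$, each $\Phi_n$ is injective, decreases distances, and has constant Jacobian. The images of $\Sigma\cap\{|y|<1\}$ for different $n$ are disjoint.*

iv) *Let $z\in V_n$ be real with $|x|\le4\pi$. The points $f^j\Phi_n(z)$, $0\le j\le n$, meet $\bigcup_{n'}\Phi_{n'}(\Sigma)$ only in points $\Phi_n(w)$ for which $w\in\Sigma$ is congruent to $z$ or $R_n(z)$ modulo $(2\pi,0)$. This orbit segment and the real part of $\Phi_n(\Sigma)$ lie in $|y|<3h$, and for type* L *also in $|x|<3h$.*

Part (ii) is what allows the construction to be repeated indefinitely.

*Proof.* By Lemma 3.1 and the restriction on $K_n$, we have $E_n=O^*(\rho)$ and $\log E_n^{-1}\le2\pi^2h^{-1}+O(\log h^{-1})$. This gives the bounds on $n$.

Follow the point $\Phi^u(t,E)=\Phi^s(G(t,E))$ along the stable separatrix into the bidisc. There $|q|$ decreases and $|p|$ increases, until the point leaves along the unstable separatrix. By (3.1), its $n$th image is $\Phi^u(\bar t,\bar E)$, where
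$$\bar E=E+\theta,\qquad \bar t=t+\chi+n+(\Lambda^{-1}\log I)(\bar E).$$
This map is $G$ followed by a twist, so it is exact. The affine change to $(x,y)$ preserves exactness. In these coordinates $\bar y=y+K_n\theta/\mu$, and by (3.3) and Lemma 3.1,
$$\theta/\mu=\sin x+O^*(\rho+\rho^2\mu^{-1})=\sin x+O^*\big(e^{-1.8\pi\sigma/h}\big).$$
Also $\Lambda^{-1}\log I=\ell^{-1}\log\bar E+O^*(\rho)$, so $\bar t=t+\ell^{-1}\log(\bar E/E_n)+O^*(\rho)$. This proves (i).

The logarithmic term in (3.4) differs from $\bar y$ by at most $\frac h4|\bar y|^2$, which gives (ii).

The chart $\Phi^u$ is injective for $(ht,E)$ in a fixed neighborhood of zero, and $D\Phi_n=O(h)$ on $\Sigma$. The discs $|E/E_n-1|<\ell/2\pi$ are disjoint. This gives (iii).

Finally, the orbit segment in (iv) makes one circuit of the simple closed curve $\overline{\gamma(\mathbb R)}$, at scaled distance $o(1)$ from it. The sets $\Phi_{n'}(\Sigma)$ are within $o(1)$ of $\gamma(0)$. The segment can therefore meet them only near its two ends, where its points are $\Phi^u(t+j,E)$ and $\Phi^u(\bar t-j,\bar E)$ with $hj=o(1)$. The last assertion follows by undoing the scaling. ∎

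We take $h_0$ for type L to be no larger than $h_0$ for type P.

## 4 Copies of a Hénon map

Damping destroys exactness on a cylinder, and the resulting drift is magnified enormously by each passage to a return map. To avoid this we return at regular intervals to a map defined on a disc.

### 4.1 Separated copies

Fix a sufficiently small $h_*$, below the value $h_0$ for type L(0). Let $H$ be the area-preserving Hénon map
$$\bar y=y+h_*^2x-x^2,\qquad \bar x=x+\bar y.$$
We use the maximum norm on $\mathbb C^2$. Let $\mathbb D_r$ be the closed ball of radius $r$, and let $\mathcal B=[-1,1]^2$. Note that $H(\mathbb D_2)\subset\mathbb D_9$.

A *copy of period $q$* in a real holomorphic map $f$ is a real holomorphic embedding $\Psi$ of $\mathbb D_{10}$ into the domain of $f$, with constant Jacobian and image of diameter less than $1$, such that
$$f^q\circ\Psi=\Psi\circ g\quad\text{and}\quad|g-H|<\tfrac12h_*^6\qquad\text{on }\mathbb D_2.$$
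We call $g$ the *renormalized map*.

Copies $\Psi_i$ of periods $q_i$ are *separated* if the sets $U_i=\Psi_i([-10,10]^2)$ are pairwise disjoint and their union misses every set $f^j\Psi_i(\mathcal B)$ with $0<j<q_i$. The union of all these sets is the *support* of the copies.

We use two immediate consequences of the definitions. First, separated copies persist under perturbations of $f$ that are small on compact sets. Second, the periodic solutions of the renormalized maps $g_i$ that lie in $\mathcal B$ give pairwise distinct periodic solutions of $f$. This is because each resulting orbit of $f$ meets $\bigcup U_i$ exactly in the image of the original orbit.

**Lemma 4.1.** *There exists $K_*>0$ such that the standard map $\bar y=y+K_*\sin x$, $\bar x=x+\bar y$, on the cylinder, has a separated copy of period $3$.*

This is a simple instance of the rescaling to Hénon maps at large kick strength used in [Du94]. It is proved in Appendix B.

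**Lemma 4.2.** *In the setting of Proposition 3.2, suppose that for some values of $n$ we are given separated copies in $R_n$, of period at most $Q$. If there is more than one value of $n$, suppose that their supports lie in $|y|<1$. Then they yield equally many separated copies in $f$, of period at most $21h^{-2}Q$. The support lies in $|y|<3h$, and for type* L *also in $|x|<3h$.*

*Proof.* Let $\Psi$ be a copy of period $q$ in $R_n$, lifted so that its image lies in $|\operatorname{Re}x|\le4\pi$. For the lifted maps, $R_n^q\circ\Psi=\Psi\circ g+(2\pi l,0)$, where $l$ is an integer. By (3.4), $l=O(qh^{-1/4})$.

Under $\Phi_n$, translation by $(2\pi,0)$ corresponds to one iteration of $f$. Translating back to $|\operatorname{Re}x|\le4\pi$ after each application of $R_n$, we obtain
$$f^{nq-l}\circ\Phi_n\circ\Psi=\Phi_n\circ\Psi\circ g.$$
By parts (i) and (iii) of Proposition 3.2, $\Phi_n\circ\Psi$ is a copy of period $nq-l\le21h^{-2}q$. By part (iii), the new sets $U_i$ are disjoint.

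Let $z\in\mathcal B$. By part (iv), the orbit segment of length $nq-l$ from $\Phi_n\Psi(z)$ can meet these sets only during $q+1$ passages near $\gamma(0)$. The $j$th passage consists of images of lifts of $R_n^j\Psi(z)$. By part (iii), it misses the copies that come from other values of $n$. If $0<j<q$ it also misses those that come from $R_n$, because they are separated. The passages $j=0$ and $j=q$ meet only the image of $\Phi_n\circ\Psi$. Each does so in a single point, because the image of $\Psi$ has diameter less than $1$, and these two points are the ends of the segment. Hence the new copies are separated. The statement about the support is contained in part (iv). ∎

### 4.2 The number of copies

**Proposition 4.3.** *Fix a nondegenerate type, $h\le h_0$, and $0<\beta<\frac12$. There are integers $M,Q\ge2$ with $M\ge Q^\beta$ such that every map of that type with parameter $h$ has $M$ separated copies of period at most $Q$. Their support is as in Lemma 4.2.*

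*Proof.* Let $h_1<h$ be small, with $h_1^{-1}$ an integer. We build a finite tree of return maps in three stages.

First, if the current map has parameter $h'>h_1$, choose $n$ with $K_n^{1/2}\in[h'/4,h'/2]$ and pass to $R_n$. By Proposition 3.2(ii) this map is of type P, which is nondegenerate by Theorem 2.1. After a number of steps bounded in terms of $h_1$, the parameter lies in $[h_1/4,h_1]$.

Second, a map of type P with parameter in $[h_1/4,h_1]$ has at least $\lfloor\ell^{-1}\log4\rfloor\ge h_1^{-1}$ values of $n$ with $K_n^{1/2}\in[h_1/2,h_1]$. Each gives a map of type P with parameter in the same range. Repeating this $d$ times produces $M=h_1^{-d}$ maps.

Third, for each of these maps choose one $n$ with $|\log(K_n/K_*)|\le2h_1$. As $h_1\to0$, (3.4) shows that $R_n$ converges to the standard map of Lemma 4.1 on compact sets, uniformly over the tree. For small $h_1$, independent of $d$, each such $R_n$ therefore has a separated copy of period $3$.

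We now apply Lemma 4.2 from the leaves of the tree to its root. At each branching, the hypothesis on supports is supplied by the preceding application. We obtain $M$ separated copies of period at most
$$Q=C(h_1)\,(336\,h_1^{-2})^d,$$
where the integer $C(h_1)$ does not depend on $d$ or on the map. As $d\to\infty$,
$$\frac{\log M}{\log Q}\to\frac{\log h_1^{-1}}{2\log h_1^{-1}+\log336}.$$
Choose $h_1$ so that this limit exceeds $\beta$, and then choose $d$ large. ∎

## 5 Scaling laws for the number of attracting periodic solutions

### 5.1 Damped maps near the Hénon map $H$

Let $\mathcal U$ be the set of real holomorphic maps $g$ on the interior of $\mathbb D_2$ that have constant Jacobian and satisfy $|g-H|\le\frac12h_*^6$. By Montel's theorem, $\mathcal U$ is compact in the topology of locally uniform convergence. If $f$ has constant Jacobian $e^{-\varepsilon}$, then the renormalized map of a copy of period $q$ belongs to $\mathcal U$ and has Jacobian $e^{-q\varepsilon}$.

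**Proposition 5.1.** *For each $0<\beta<\frac12$ there exists $\varepsilon_0>0$ such that every $g\in\mathcal U$ with Jacobian $e^{-\varepsilon}$, $0<\varepsilon\le\varepsilon_0$, has at least $(\varepsilon_0/\varepsilon)^\beta$ attracting periodic solutions in $\mathcal B$. Their periods are at most a constant multiple of $\varepsilon^{-1}$.*

The copies are extremely small, but their size affects only $\varepsilon_0$. The exponent is determined by their periods.

*Proof.* Every $g\in\mathcal U$ satisfies (2.2) with $h=h_*$ and $X=(y,x-x^2)$. This vector field has a center at $(1,0)$, with eigenvalues $\pm i$. Since $h_*$ is small, $g$ has a fixed point in $\mathcal B$ with non-real multipliers. If the Jacobian is $e^{-\varepsilon}<1$, these have modulus $e^{-\varepsilon/2}$ and the fixed point is attracting.

The area-preserving members of $\mathcal U$ are of type L(0) with parameter $h_*$. By Proposition 4.3, each has $M$ separated copies of period at most $Q$, supported in the interior of $\mathcal B$. This property is open in $\mathcal U$. By compactness, there exists $\varepsilon_0>0$ such that it holds whenever $0\le\varepsilon\le\varepsilon_0$.

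We claim that if $0<Q^{j-1}\varepsilon\le\varepsilon_0$, then $g$ has at least $M^j$ attracting periodic solutions in $\mathcal B$, of period at most $Q^j$. For $j=0$ this is the fixed point above. For $j\ge1$, the $M$ renormalized maps lie in $\mathcal U$ and have Jacobians $e^{-q_i\varepsilon}$ with $Q^{j-2}q_i\varepsilon\le\varepsilon_0$. By induction, each has $M^{j-1}$ attracting periodic solutions of period at most $Q^{j-1}$. These give distinct attracting periodic solutions of $g$ because the copies are separated. This proves the claim.

The largest permitted $j$ satisfies $\varepsilon_0/\varepsilon<Q^j\le Q\varepsilon_0/\varepsilon$. For this value, $M^j\ge Q^{j\beta}\ge(\varepsilon_0/\varepsilon)^\beta$. ∎

### 5.2 The Hénon map

**Theorem 5.2.** *There exists $a_0>-1$ with the following property. For every $a\in(-1,a_0)$ and $\alpha<\frac12$, there exists $\nu_0>0$ such that (1.2) has at least $\nu^{-\alpha}$ attracting periodic solutions for all $0<\nu<\nu_0$.*

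*Proof.* Let $x=u+1+(1+a)^{1/2}$ and $y=u-v$. When $\nu=0$, the map is of type L(0), with $r_1=r_2=0$ and $h^2=2(1+a)^{1/2}$. If $h\le h_0$, it has a separated copy, of period $q$ say. The copy persists for small $\nu$, and its renormalized map has Jacobian $(1-\nu)^q$. The result follows from Proposition 5.1 with $\beta>\alpha$. ∎

### 5.3 The kicked rotor

**Theorem 5.3.** *There is a finite set $\mathcal K\subset(0,\infty)$ with the following property. For every $k>0$ outside $\mathcal K$ and every $\alpha<\frac32$, there exists $\nu_0>0$ such that (1.1) has at least $\nu^{-\alpha}$ attracting periodic solutions for all $0<\nu<\nu_0$.*

The extra factor $\nu^{-1}$ arises because a positive proportion of the primary resonances each carry the whole hierarchy of Proposition 5.1.

*Proof.* For $j\in\mathbb Z$, the substitution $y=2\pi j+\eta$ turns (1.1) into
$$\bar\eta=(1-\nu)\eta+k\sin x-c,\qquad \bar x=x+\bar\eta,\tag{5.1}$$
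with $c=2\pi j\nu$. We first treat $c$ as a free parameter. We seek $c_0$ such that (5.1), with $(c,\nu)=(c_0,0)$, has a separated copy supported in $|\eta|<\pi$.

Let $h_0$ be the constant for type P. If $k\le h_0^2$, take $c_0=0$. The map is then of type P and Proposition 4.3 applies.

If $k>h_0^2$, put $\kappa=4k^{-2}$. These values of $\kappa$ lie in a bounded interval. By Theorem 2.1 and Lemma 2.2, type L($\kappa$) is degenerate for only finitely many of them. Let $\mathcal K$ consist of the corresponding values of $k$.

For $k\notin\mathcal K$ and small $h$, define $x_*\in(0,\frac\pi2)$ by $k\cos x_*=h^2$, and let $c_0=k\sin x_*$. In the coordinates $(\tilde x,\tilde y)=\frac k2(x-x_*,\eta)$, the map has the form (2.1) with $r_2=0$ and
$$F+r_1=\frac k2\Big(h^2\sin\frac{2\tilde x}k+c_0\Big(\cos\frac{2\tilde x}k-1\Big)\Big)=h^2\tilde x+F_\kappa(\tilde x)+O\big(h^2|\tilde x|^3+h^4|\tilde x|^2\big).$$
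Since $h^4|\tilde x|^2\le h^{4/3}(h|\tilde x|^3+h^6)$, this map is of type L($\kappa$) for small $h$. Proposition 4.3 gives the required copy, supported in a small neighborhood of $(x_*,0)$.

In both cases the copy persists for $|c-c_0|<\delta$ and $0\le\nu<\delta$, for some $\delta>0$. Choose $\beta\in(0,\frac12)$ with $1+\beta>\alpha$. By Proposition 5.1, for small $\nu$ the map (5.1) has at least $c_1\nu^{-\beta}$ attracting periodic solutions in $|\eta|<\pi$, where $c_1>0$ does not depend on $c$.

For small $\nu$, at least $\delta/(2\pi\nu)$ integers $j$ satisfy $|2\pi j\nu-c_0|<\delta$. The strips $|y-2\pi j|<\pi$ are disjoint, so
$$N(\nu)\ge\frac{c_1\delta}{2\pi}\,\nu^{-1-\beta}.$$
This exceeds $\nu^{-\alpha}$ for small $\nu$. ∎

## 6 Discussion

**Summary and conclusions.** We have shown that the number of attractors of the weakly damped kicked rotor is not of order $\nu^{-1}$. With at most finitely many exceptional kick strengths, it eventually exceeds every power $\nu^{-\alpha}$ with $\alpha<\frac32$. For the Hénon map, at least power-law growth occurs within a bounded region of phase space. The bounds hold for every small $\nu$, and the solutions counted have periods $O(\nu^{-1})$.

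This does not call the computations of [FGHY96, RMG09] into question. The constant $\nu_0$ and the basins produced by the proof are extremely small. The theorems show that exponents below $\frac32$, fitted to the detectable attractors of the rotor, cannot describe the total number as $\nu\to0$.

**Newhouse regions.** The Newhouse mechanism produces infinitely many attractors, but through narrow parameter windows [TY86], so it says nothing about a prescribed value of $\nu$. Here no parameter is adjusted. Because the multiplier $e^\ell$ is close to $1$, the effective kick strengths $K_n$ are closely spaced, and a single map contains resonances of nearly every strength.

**Outlook.** We have proved no upper bound, and we do not claim that the exponents in (1.3) are optimal. We have not located the set $\mathcal K$, and in particular we have not shown that $4\notin\mathcal K$. The set arises only from possible zeros of a Stokes constant, and we expect that Theorem 5.3 holds without it. It also remains to extend Theorem 5.2 to all $a$ for which the conservative map has an elliptic fixed point.

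## Appendix A. Proofs of Lemmas 2.2 and 3.1

Here we use unscaled coordinates and put $\tau=t-i\sigma/h$. For a function $Y$ we write $\nabla Y(\tau)=Y(\tau)-Y(\tau-1)$.

### A.1 Continuation towards the singularity

Let $\mathcal F(x)=h^2\sin x$ for type P, and $\mathcal F(x)=h^2x-x^2$ for type L. At time $i\sigma/h+T$, the homoclinic solution of $\ddot x=\mathcal F(x)$ equals
$$x_0(T)=2i\log\coth(-hT/2)\qquad\text{or}\qquad x_0(T)=-\tfrac32h^2\sinh^{-2}(hT/2).$$
For $|T|$ large and at most $2h^{-1}$,
$$|\dot x_0|\asymp|T|^{-m},\qquad x_0^{(j)}=O(T^{1-m-j})\ \ (j=2,3),\qquad \mathcal F^{(j)}(x_0)=O(T^{j(m-1)-m-1})\ \ (j=0,1,2).$$
We describe a point $(x,y)$ by $T$, $v$ and $\mathcal E$, where
$$x=x_0(T),\qquad v=y+\tfrac12\mathcal F(x),\qquad \mathcal E=\tfrac12v^2-\int_0^x\mathcal F=\tfrac12\big(v^2-\dot x_0(T)^2\big).$$

Suppose that $|v/\dot x_0(T)-1|\le\frac12$, and put $w=v+\frac12\mathcal F(x)$. Since $h=O(T^{-1})$, the definitions of both types give
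$$\bar y=w+O(T^{-m-3}),\qquad \bar x=x+w+O(T^{-m-2}).$$
Hence
$$\tfrac12(\bar v^2-v^2)=\tfrac12w\big(\mathcal F(x)+\mathcal F(\bar x)\big)+\tfrac18\big(\mathcal F(\bar x)^2-\mathcal F(x)^2\big)+O(T^{-2m-3}).$$
The second term is $O(T^{-2m-3})$. By the trapezoidal rule, the first is $\int_x^{\bar x}\mathcal F+O(T^{-2m-3})$. Moreover,
$$x_0(T+1)=x+\dot x_0(T)+\tfrac12\mathcal F(x)+O(T^{-m-2}),\qquad v-\dot x_0(T)=O(\mathcal ET^m).$$
Therefore
$$\bar{\mathcal E}-\mathcal E=O(T^{-2m-3}),\qquad \bar T-T-1=O\big(|T|^{-2}+|\mathcal E||T|^{2m}\big).\tag{A.1}$$

By (3.2), along $\Gamma^u$ we have $T=\tau+O(1)$ and $\mathcal E=O(h^{2m+1})$ when $|\operatorname{Re}\tau+h^{-1}|\le1$ and $|\operatorname{Im}\tau|\le h^{-1}$. We iterate to the right, through the points with $|\operatorname{Im}\tau|\le h^{-1}$ of
$$\Omega=\{\operatorname{Re}\tau\le-R\}\cup\{\operatorname{Re}\tau\le3,\ \operatorname{Im}\tau\le-R\}.$$
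On $\Omega$ we have $\sum_{j\ge0}|\tau-j|^{-b}=O(|\tau|^{1-b})$ for $b>1$. Summing (A.1) gives
$$\mathcal E=O\big(h^{2m+1}+|\tau|^{-2m-2}\big),\qquad T=\tau+O(1),\tag{A.2}$$
for as long as $|T-\tau|\le|\tau|/10$ and the condition on $v$ holds. The constants do not depend on $R$. For large $R$ and small $h$, (A.2) in turn implies these two conditions. (The sign of $v/\dot x_0$ cannot switch, since this ratio changes by $O(T^{-1})$ in one step.) So (A.2) holds throughout, by induction.

In this region $Df$ is close to a Jordan block, so $f$ is invertible. The same argument run backwards gives (A.2) for $\Gamma^s$ on the mirror image of $\Omega$. It applies equally to $\Gamma^s(t+\chi_0)$.

### A.2 The limit $h\to0$

For type P put $\xi=x+i\log(h^2/2)$, and for type L put $\xi=x$. Consider any sequence of maps of the given type with $h\to0$. By (A.2) and Montel's theorem, $\Gamma^u$ converges along a subsequence, and the limit solves (2.3).

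For the limit, $\xi=\xi_0(T)$, the function $T-\tau$ is bounded, and $\nabla T=1+O(\tau^{-2})$. Thus $\lim_{j\to\infty}\big(T(\tau-j)-\tau+j\big)$ is a bounded entire function, and hence a constant $c^u$. It follows that $T=\tau+c^u+O(\tau^{-1})$, and so
$$\xi=\xi_0(\tau+c^u)+O(\tau^{-m-1}).$$

A solution with these asymptotics is unique. The difference $d=O(\tau^{-m-1})$ of two such solutions has second difference $\big(m(m+1)+o(1)\big)\tau^{-2}d$. We sum twice along a horizontal half-line far to the left. This shows that the supremum of $|\tau^{m+1}d|$ on the half-line is at most $\frac m{m+2}+o(1)$ times itself, so $d=0$.

Hence $\psi^u$ exists, and $\Gamma^u\to\psi^u(\tau+c^u)$. Similarly $\Gamma^s(t+\chi_0)\to\psi^s(\tau+c^s)$. The constants $c^u$ and $c^s$ are uniformly bounded.

### A.3 The difference of the separatrices

Let $Z(\tau)=\Gamma^s(t+\chi_0)-\Gamma^u(t)$, and write $\tau=r-is$ with $R\le s\le\sigma/h$. Then $Z(\tau)=\mathcal M(\tau)Z(\tau-1)$, where $\mathcal M$ is an average of $Df$ over a segment. By (A.2), (3.2), and Cauchy's estimates for $r_1$ and $r_2$,
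$$\mathcal M=\begin{pmatrix}1&1\\0&1\end{pmatrix}+O(R^{-2}+h).$$
In the norm $(|x|^2+R^2|y|^2)^{1/2}$ this gives
$$|\nabla Z|\le O(R^{-1}+Rh)\,|Z|.\tag{A.3}$$

The function $\tilde Z=Z-r\nabla Z$ takes equal values at $r=0$ and $r=1$, and satisfies $(\partial_s+i\partial_r)\tilde Z=-i\nabla Z$. Expand
$$e^{3\pi s/2}\tilde Z=\sum_ju_j(s)e^{-2\pi ijr},\qquad -ie^{3\pi s/2}\nabla Z=\sum_jg_j(s)e^{-2\pi ijr}.$$
Then $u_j'+(2\pi j-\frac{3\pi}2)u_j=g_j$. Taking the inner product with $u_j$ and integrating in $s$ gives
$$\tfrac\pi2\|u_j\|^2\le\|g_j\|\,\|u_j\|+\tfrac12|u_j(R)|^2+\tfrac12|u_j(\sigma/h)|^2.$$
Summing over $j$, we obtain, in $L^2$ of the rectangle $[0,1]\times[R,\sigma/h]$,
$$\|e^{3\pi s/2}Z\|\le C\,\|e^{3\pi s/2}\nabla Z\|+C\max_{s\in\{R,\,\sigma/h\},\ |r|\le1}e^{3\pi s/2}|Z|,$$
where $C$ is an absolute constant.

Fix $R$ so large that, by (A.3), the first term on the right can be absorbed into the left for all small $h$. The boundary term at $s=R$ is bounded, by (A.2). For $|\operatorname{Im}t|\le1$, (3.3) gives $Z=O^*(\rho)=O^*(e^{-1.9\pi\sigma/h})$, so the other boundary term tends to zero. The left side is therefore bounded. By (A.3) and the mean value property,
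$$Z=O(e^{-3\pi s/2})\qquad\text{for }|r|\le2,\quad R+1\le s\le\sigma/h.\tag{A.4}$$
In the limit $h\to0$ this forces $c^s=c^u$, since otherwise the difference would decay only like $s^{-m}$.

Now let
$$W=\det(\dot\Gamma^u,Z),\qquad J(\tau)=\int_{\tau-1}^\tau W(z)e^{2\pi iz}\,dz.$$
Since $\det Df=1$, while $D^2f$ and $\dot\Gamma^u$ are bounded, we have $\nabla W=O(|Z|^2)$. By (A.4),
$$J'(\tau)=e^{2\pi i\tau}\nabla W(\tau)=O(e^{-\pi s}),\tag{A.5}$$
uniformly in $h$. Letting $h\to0$ and then $s\to\infty$, we conclude that the limit (2.4) exists, and that
$$J(-i\sigma/h)\to e^{-2\pi ic^u}\Theta$$
along our subsequence. If $\Theta\ne0$, it follows that $|J(-i\sigma/h)|$ is bounded away from zero over all maps of the type with small $h$.

It remains to express $W$ in terms of $\mu$. For real $t$ we have $\Gamma^u(t)=\Phi^s(t+\chi,\theta)$, where $\chi-\chi_0$, $\theta$ and their $t$-derivatives are $O^*(\rho)$. Hence
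$$Z=-(\chi-\chi_0)\,\partial_t\Phi^s-\theta\,\partial_E\Phi^s+O^*(\rho^2),\qquad \dot\Gamma^u=\partial_t\Phi^s+O^*(\rho).$$
By (3.3), $W=O^*(\mu+\rho^2)$. Therefore $J(-i\sigma/h)=O^*\big(e^{2\pi\sigma/h}(\mu+\rho^2)\big)$. Since $e^{2\pi\sigma/h}\rho^2$ is exponentially small, Lemma 3.1 follows. ∎

To prove Lemma 2.2, take $r_1=r_2=0$ and let $\kappa$ range over a complex disc. The reality of $f$ was used above only to write the first harmonics of $\theta$ as a sine, so (A.2), (A.4) and (A.5) hold uniformly in $\kappa$. The Poincaré parametrizations $\Gamma^{u,s}$ are holomorphic in $\kappa$. Hence so are their limits in §A.2, the associated shifts, and $\psi^{u,s}$. By (A.5) the convergence in (2.4) is uniform on the disc, so $\Theta$ is holomorphic there. ∎

## Appendix B. Proof of Lemma 4.1

Orbits of the standard map satisfy $x_{j+1}-2x_j+x_{j-1}=K\sin x_j$, with $y_j=x_j-x_{j-1}$. For a large integer $l$, put
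$$w=2\pi l-\tfrac\pi6,\qquad K=2w-\pi+\varsigma,\qquad \varsigma\in[-1,1].$$
Four consecutive positions $X,u,v,X'$ satisfy
$$X-2u+v=K\sin u,\qquad u-2v+X'=K\sin v.$$
Let $X$ and $X'$ be complex and within distance $1$ of $\frac\pi2$. At $u=v=w$, both sides of each equation are $-\frac K2+O(1)$. After division by $K$, the implicit function theorem gives
$$u=\phi(X,X'),\qquad v=\phi(X',X),\qquad \phi=w+O(K^{-1}).$$
On smaller discs the derivatives of $\phi$ are $O(K^{-1})$. Differentiating the two equations shows that
$$\partial_2\phi=\big((2+K\cos u)(2+K\cos v)-1\big)^{-1}\asymp K^{-2}.$$

The positions $X_j=x_{3j}$ therefore obey
$$\phi(X_j,X_{j+1})+\phi(X_j,X_{j-1})-2\phi(X_j,X_j)+P(X_j)=0,\tag{B.1}$$
where $P(X)=2\phi(X,X)-2X-K\sin X$. The function $P$ has a real critical point $X_*=\frac\pi2+O(K^{-1})$. At this point $P=-\varsigma+O(K^{-1})$ and $P''=K+O(1)$.

Let $b=\partial_2\phi(X_*,X_*)$ and $\zeta=2b/P''(X_*)\asymp K^{-3}$. We substitute $X_j=X_*+\zeta z_j$ into (B.1) and divide by $b\zeta$. On bounded complex sets this gives
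$$z_{j+1}-2z_j+z_{j-1}=A-z_j^2+O(K^{-2}),\qquad A=-\frac{P(X_*)}{b\zeta}.$$
As $\varsigma$ crosses $[-1,1]$, $A$ passes continuously from large positive to large negative values. Choose $\varsigma$ so that $A=\frac14h_*^4$. In the variables $(x,y)=(z_j+\frac12h_*^2,\ z_j-z_{j-1})$, the recurrence is then $H+O(K^{-2})$.

The point of the orbit at time $3j$ is $\big(X_j,\ X_j-\phi(X_j,X_{j-1})\big)$. Let $\Psi$ be the affine part of this expression as a function of $(x,y)$. The neglected remainder is $(0,O(\zeta^2K^{-1}))$, while $\partial_y\Psi=(0,b\zeta)$. The remainder therefore amounts to a change in $y$ of size $O(K^{-2})$. For large $l$, it follows that $\Psi$ is a copy of period $3$.

On the image of $\Psi$ and its next two iterates, the momentum is $-\frac K2+O(1)$, $\frac K2+O(1)$ and $O(1)$, respectively. Hence the copy is separated. ∎
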